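\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Knot conormals, the genus expansion, and the unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\Bor}{\mathrm{Bor}}

\begin{document}

\begin{abstract}
Knot contact homology, which counts punctured holomorphic disks, detects the unknot. Compact holomorphic curves on the conormal Lagrangian of a knot in the resolved conifold are counted, genus by genus, by the large $N$ expansion of the colored HOMFLY-PT polynomials. We show that no bounded range of genera in this second theory detects the unknot. For every $G$ we construct explicit nontrivial knots whose amplitudes of genus at most $G$, with any number of boundary components and any winding numbers, are those of the unknot. Their colored Jones functions are nontrivial. Hence the mirror curve given by the disk amplitude, even together with all amplitudes of genus zero, does not determine the higher genus amplitudes of a general knot, whether by topological recursion or by any other rule.
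\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A knot $K\subset\R^3$ determines a Lagrangian submanifold $L_K\subset T^*\R^3$, its conormal bundle, whose boundary at infinity is a Legendrian torus $\Lambda_K$. Holomorphic disks with punctures at Reeb chords of $\Lambda_K$ define knot contact homology. Cieliebak, Ekholm, Latschev and Ng \cite{CELN} used string topology to express its degree $0$ part in terms of the knot group, and they deduced a short proof that it detects the unknot, a theorem of Ng \cite{Ng}. An enhanced version is a complete knot invariant \cite{ENS}.

There is a second theory of holomorphic curves attached to $K$. One shifts $L_K$ off the zero section, passes to the resolved conifold, and counts compact curves with boundary on $L_K$. As predicted by Ooguri and Vafa \cite{OV} and proved by Ekholm and Shende \cite{ES}, the count is given by the colored HOMFLY-PT polynomials of $K$. Curves of genus $g$ with $n$ boundary components contribute the term of order $2g-2+n$ in the large $N$ expansion of a connected $n$-point function. We call these terms \emph{amplitudes}.

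The two theories are believed to meet in genus zero. The disk amplitude parametrizes a curve, the mirror curve of $K$, which should be a branch of the augmentation variety of knot contact homology \cite{AV,AENV}; see \cite{WZ} for recent progress. It has been proposed that the higher amplitudes can be recovered from such classical data \cite{AV,AENV}. In particular, Gu, Jockers, Klemm and Soroush \cite{GJKS} proposed to compute them by topological recursion from the curve and the annulus amplitude. Hock and Shadrin \cite{HS} have recently proved a version of this for all torus knots.

This suggests two questions. Do the amplitudes of genus zero detect the unknot, as contact homology does? Do they determine the amplitudes of higher genus? In this paper we answer both questions negatively, with zero replaced by any bound on the genus.

The statement needs only skein theory. Let $\la L\ra\in\Z[a^{\pm1},z^{\pm1}]$ be the framed HOMFLY-PT polynomial of an oriented link $L$ with $n\geq1$ components. For $I\subset\{1,\dots,n\}$ let $L_I$ be the corresponding sublink. The \emph{connected} polynomial, or \emph{cumulant}, is
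\begin{equation}\label{eq:cumulant}
\la L\ra^c=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\la L_I\ra ,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. A \emph{pattern} is a framed oriented link $L$ in the solid torus, and $L(K)$ is the satellite of the zero-framed knot $K$ with pattern $L$. By Lemma~\ref{lem:order} below,
\[
\la L(K)\ra^c=\sum_{g\geq0}F_g(L;K)\,z^{2g-2+n},\qquad F_g(L;K)\in\Z[a^{\pm1}].
\]
We write $O$ for the unknot.

\begin{definition}
A knot $K$ is \emph{trivial to genus $G$} if $F_g(L;K)=F_g(L;O)$ for every $g\leq G$ and every pattern $L$.
\end{definition}

There is no bound here on the number of components or strands of $L$, and the equality is exact in $a$. The Ooguri--Vafa amplitudes of genus at most $G$ are linear combinations of the $F_g(L;K)$ with $g\leq G$; see Section~\ref{ss:skein}.

Write the unknot as the boundary of two plumbed, unknotted and untwisted annuli. Let $B(J,J')$ be the knot obtained by tying the two bands of this surface into knots $J$ and $J'$, with zero framing. It has Seifert genus at most one and trivial Alexander polynomial. Our main result is:

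\begin{theorem}\label{thm:main}
Let $J_0$ be the knot $8_{14}$ and set $J_{i+1}=B(J_i,J_i)$. For every $i\geq0$, the knot $J_{i+2}$ is trivial to genus $2^i-1$ and has nontrivial colored Jones function. In particular, for every $G$ there are infinitely many nontrivial knots that are trivial to genus $G$.
\end{theorem}

Thus already $J_2$ has the mirror curve of the unknot, and all its other amplitudes of genus zero are those of the unknot as well. The unknot plays no special role:

\begin{corollary}\label{cor:recursion}
For every knot $K$ and every $G$ there are infinitely many knots $K'$ that satisfy $F_g(L;K')=F_g(L;K)$ for all $g\leq G$ and all $L$, and whose colored Jones function differs from that of $K$. Hence no rule valid for all knots computes the colored HOMFLY-PT polynomials from the amplitudes of genus at most $G$.
\end{corollary}

This excludes, for general knots, every form of topological recursion whose input is the curve parametrized by the disk amplitude together with amplitudes of bounded genus.

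The case $g=0$, $n=1$ has a classical formulation. The $\Gamma$-polynomial of a knot is the constant term in $z$ of its normalized HOMFLY-PT polynomial.

\begin{corollary}\label{cor:gamma}
For all coprime $p,q$, the $(p,q)$-cable of the nontrivial knot $J_2$ has the same $\Gamma$-polynomial as the $(p,q)$ torus knot. So the $\Gamma$-polynomials of all cables together do not detect the unknot.
\end{corollary}

The earlier results in this direction that we know of bound the size of the pattern. Kawauchi \cite{Ka} constructed knots sharing any given number of coefficient polynomials of the uncolored HOMFLY-PT polynomial. Takioka \cite{Ta} found infinitely many knots whose $(2,1)$-cable has trivial $\Gamma$-polynomial, and Ito \cite{Ito} extended this to cables with any bounded number of strands. Theorem~\ref{thm:main} treats all patterns at once. Its closest analogue is the work of Garoufalidis and Rozansky \cite{GR} on the loop filtration of the Kontsevich integral, where one also kills infinitely many finite type invariants by a single geometric operation. Our use of the Borromean rings, and of encircling loops in place of local modifications, follows Habiro \cite{Ha}.

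{\bf Organization of the paper. }
Section~\ref{sec:genus} sets up the genus expansion. In Section~\ref{sec:roadmap} we reduce the theorem and its corollaries to three propositions. These are proved in Sections~\ref{sec:disks}, \ref{sec:higher} and~\ref{sec:nontrivial}. The proofs are algebraic, and holomorphic curves serve only as motivation.

{\bf Extensions. }
We point out three limits of the result. Firstly, our examples are satellite knots, and we do not know whether there are hyperbolic ones. Secondly, the knot depends on $G$, so we say nothing about the full colored HOMFLY-PT polynomial as an unknot detector. Thirdly, the theorem concerns the branch of the mirror curve that the disk amplitude sees. The augmentation variety of a nontrivial knot contains its $A$-polynomial curve \cite{Ng}, and we do not exclude a reconstruction of the higher amplitudes that uses such additional branches.

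\section{The genus expansion}\label{sec:genus}

\subsection{Cumulants}\label{ss:cumulants}
We normalize the HOMFLY-PT polynomial by
\[
\la L_+\ra-\la L_-\ra=z\la L_0\ra,\qquad \la\varnothing\ra=1,\qquad \la O\ra=\delta=\frac{a-a^{-1}}{z},
\]
and a positive twist of the framing multiplies it by $a$. It is multiplicative under split union and is unchanged when all orientations are reversed. For a knot we have $\la K\ra\in\delta\,\Z[a^{\pm1},z^2]$, and for the zero framing $\Gamma_K=(\la K\ra/\delta)|_{z=0}$.

If $t_1,\dots,t_n$ are commuting variables with $t_i^2=0$ and $t^I=\prod_{i\in I}t_i$, then \eqref{eq:cumulant} is equivalent to
\begin{equation}\label{eq:log}
\log\sum_I t^I\la L_I\ra=\sum_{I\neq\varnothing}t^I\la L_I\ra^c .
\end{equation}
In particular the cumulant of a split link vanishes. The next estimate is well known, cf.~\cite{LM,LP}.

\begin{lemma}\label{lem:order}
If $L$ has $n$ components, then $\la L\ra^c\in z^{n-2}\,\Z[a^{\pm1},z^2]$.
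\end{lemma}

\begin{proof}
This holds for $n=1$. Let $n\geq2$ and consider a crossing between two different components. Changing it affects only those terms of \eqref{eq:cumulant} in which the two components lie in the same block. These terms correspond to the partitions of the $n-1$ components of the smoothing $L_0$, so
\[
\la L_+\ra^c-\la L_-\ra^c=z\la L_0\ra^c .
\]
By induction the right hand side lies in $z^{n-2}\Z[a^{\pm1},z^2]$. A sequence of such crossing changes makes $L$ split.
\end{proof}

\begin{example}\label{ex:814}
At a crossing of a knot whose smoothing has components $K',K''$ with linking number $\ell$, the skein relation gives
\[
\Gamma_{K_+}=a^{-2}\Gamma_{K_-}+(1-a^{-2})\,a^{-2\ell}\,\Gamma_{K'}\Gamma_{K''}.
\]
The two-bridge knot $8_{14}$ bounds the linear plumbing of four unknotted annuli with $1,-1,-2,-1$ full twists. Changing a crossing in the first annulus yields the knot $5_2$, with $\Gamma=a^2+a^4-a^6$. Smoothing it yields a link with unknotted components and $\ell=-2$. Therefore
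\[
\Gamma_{8_{14}}=a^{-2}(a^2+a^4-a^6)+(1-a^{-2})a^4=1 .
\]
\end{example}

\subsection{The skein of the solid torus}\label{ss:skein}
Set
\[
q=e^\hbar,\qquad z=q-q^{-1},\qquad \RR=\Q(a)[[\hbar]],\qquad \FF=\Q(a)((\hbar)),
\]
and let $v$ be the order in $\hbar$ on $\FF$. Let $\CC$ be the HOMFLY-PT skein module of the solid torus over $\FF$. It is a commutative algebra, with product given by parallel copies. We use the following standard facts.

\begin{itemize}
\item[(F1)] \cite{Tu,Mo} The algebra $\CC$ is a polynomial ring in the \emph{power sums} $P_k$, $k\in\Z\setminus\{0\}$. For $k>0$, the element $\frac{q^k-q^{-k}}{q-q^{-1}}P_k$ is the sum of the closures of the $k$ braids $\sigma_1\cdots\sigma_i\sigma_{i+1}^{-1}\cdots\sigma_{k-1}^{-1}$, $0\leq i<k$. The element $P_{-k}$ is $P_k$ with the opposite orientation.
\item[(F2)] \cite{RT,Mo,HM} At $a=q^N$, the HOMFLY-PT polynomial of a decorated link is its $U_q(\mathfrak{gl}_N)$ invariant. Here $P_k$ is the virtual representation with character $x_1^k+\dots+x_N^k$, and products in $\CC$ are tensor products.
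\item[(F3)] \cite{RT,HM} At $a=q^N$, a positively linked meridian with character $\chi$ acts on a strand carrying the irreducible representation of highest weight $\lambda$ by the scalar $\chi(q^{2\lambda_1+N-1},q^{2\lambda_2+N-3},\dots,q^{2\lambda_N+1-N})$.
\end{itemize}

Define $h_r\in\CC$ by
\[
\sum_{r\geq0}h_rx^r=\exp\sum_{k>0}\frac{P_k}{k}x^k ,
\]
and let $h_r^*$ be $h_r$ with the opposite orientation. These are the $r$-th symmetric power of the standard representation and its dual.

We write $\la X\ra_K$ for the value of $X\in\CC$ on the zero-framed knot $K$. Parallel copies of the unknot are unlinked, so $\la\,\cdot\,\ra_O$ is a ring homomorphism. We set
\[
p_k=\la P_k\ra_O=\frac{a^k-a^{-k}}{q^k-q^{-k}},\qquad \wt P_k=P_k-p_k,\qquad \LL=\RR[\wt P_k: k\neq0]\subset\CC .
\]

Cumulants extend multilinearly to any finite collection of elements of $\CC$ inserted along the components of a link. As in \eqref{eq:log}, the logarithm of the value of a link decorated by exponentials $\exp(\sum s_kP_k)$ is the generating function of such cumulants. Replacing $P_k$ by $\wt P_k$ changes only the cumulants with a single insertion. By (F1), each $P_k$ is an $\RR$-linear combination of patterns with one component. So Lemma~\ref{lem:order} gives:
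\begin{equation}\label{eq:order}
\text{\emph{a cumulant of $n$ insertions, each a knot or a $P_k$, has $v\geq n-2$.}}
\end{equation}
The Ooguri--Vafa amplitude of genus $g$ with winding numbers $k_1,\dots,k_n$ is, up to normalization, the coefficient of $\hbar^{2g-2+n}$ in $\la P_{k_1},\dots,P_{k_n}\ra^c_K$. By (F1) it is a linear combination of the $F_{g'}(L;K)$ with $g'\leq g$.

Our induction will be carried out in terms of the following notion.

\begin{definition}
Let $e\geq0$. A knot $K$ has \emph{depth at least $e$} if
\[
\la X\ra_K-\la X\ra_O\in\hbar^e\RR\qquad\text{for all }X\in\LL .
\]
\end{definition}

\begin{lemma}\label{lem:depth}
{\rm (a)} If $\la\wt P_k\ra_K\in\RR$ for all $k>0$, then $K$ has depth at least $0$.

{\rm (b)} If $K$ is trivial to genus $G$, then it has depth at least $2G+1$.
\end{lemma}

\begin{proof}
The value on $K$ of a nonconstant monomial in the $\wt P_k$ is a sum of products of the cumulants $\la\wt P_{k_1},\dots,\wt P_{k_n}\ra^c_K$. For the unknot all these cumulants vanish. So it suffices to show that for $K$ they lie in $\hbar^e\RR$, with $e=0$ and $e=2G+1$ respectively. In (a), this follows from \eqref{eq:order} for $n\geq2$. For $n=1$ it is the hypothesis, since $\la\wt P_{-k}\ra_K=\la\wt P_k\ra_K$. In (b), by (F1) they agree with the cumulants of the unknot modulo $\hbar^{n+2G}$.
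\end{proof}

\subsection{The Borromean rings}\label{ss:bor}
Let $c_0$ be the unknot bounding the standard plumbing of two annuli, and let $c_1,c_2$ be small circles around the two bands. Then $c_0\cup c_1\cup c_2$ is the Borromean link, which we give the zero framing. Each of its two-component sublinks is an unlink. The circles $c_1,c_2$ bound disjoint disks $D_1,D_2$, each meeting $c_0$ in two points of opposite sign. The knot $B(J,J')$ arises from $c_0$ by tying the strands through $D_1$ into $J$ and the strands through $D_2$ into $J'$. This operation preserves the zero framing of $c_0$, since all linking numbers vanish.

We write $\la X,Y,Y'\ra_\Bor$ for the value of the link with $X,Y,Y'$ on $c_0,c_1,c_2$.

\begin{lemma}\label{lem:bor}
Consider a cumulant with arbitrary insertions along $c_0$ and insertions of the form $\wt P_k$ along $c_1$ and $c_2$, at least one of which is on $c_1\cup c_2$. It vanishes unless each of $c_0,c_1,c_2$ carries an insertion.
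\end{lemma}

\begin{proof}
If one of the three components carries nothing, then each insertion on $c_1\cup c_2$ is split from all other insertions. The cumulant is then zero if there are at least two insertions. If there is only one, it equals $\la\wt P_k\ra_O=0$.
\end{proof}

\section{Roadmap to the proof of Theorem~\ref{thm:main}}\label{sec:roadmap}

The following picture is not used in the proofs, but it explains them. A surface contributing to an amplitude of $B(J,J')$ should be assembled from pieces of two kinds. Pieces of the first kind record the difference between $J$ or $J'$ and the unknot. Pieces of the second kind belong to the Borromean rings. By Lemma~\ref{lem:bor}, each piece of the second kind is glued to at least two others. If the surface has genus zero, then the gluing graph is a tree, and its leaves must be disks for $J$ or $J'$. So if these two knots have trivial disk amplitude, there is no contribution in genus zero at all. To get started, we show that for the disk amplitude of $B(J,J')$ only leaves of winding number one matter, and these vanish when $\Gamma_J=\Gamma_{J'}=1$.

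The proof consists of three steps.

{\bf Step 1. }We pass from one polynomial identity to the entire disk amplitude.

\begin{proposition}\label{prop:disks}
If $\Gamma_J=\Gamma_{J'}=1$, then $B(J,J')$ has depth at least $0$.
\end{proposition}

{\bf Step 2. }We pass from depth to genus.

\begin{proposition}\label{prop:step}
If $J$ and $J'$ have depth at least $e\geq0$, then $B(J,J')$ is trivial to genus $e$.
\end{proposition}

{\bf Step 3. }We check that something survives.

\begin{proposition}\label{prop:nontrivial}
If $J$ has nontrivial colored Jones function, then so does $B(J,J)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Example~\ref{ex:814} and Proposition~\ref{prop:disks}, $J_1$ has depth at least $0$. Suppose that $J_{i+1}$ has depth at least $2^i-1$. By Proposition~\ref{prop:step}, $J_{i+2}$ is trivial to genus $2^i-1$. By Lemma~\ref{lem:depth}(b) it then has depth at least $2^{i+1}-1$, which completes the induction.

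The alternating knot $8_{14}$ has nontrivial Jones polynomial, so every $J_i$ has nontrivial colored Jones function by Proposition~\ref{prop:nontrivial}. A knot that is trivial to every genus has trivial colored Jones function. Hence each knot type occurs only finitely often among the $J_i$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:recursion} and~\ref{cor:gamma}]
Given a pattern $L$, let $L'$ be the pattern obtained by tying the strands of $L$ through a meridian disk into $K$. Then $L(K\#J)=L'(J)$ for every $J$, compatibly with sublinks. So $K'=K\#J_i$ has the required amplitudes for all large $i$. The normalized colored Jones function is multiplicative under connected sum and its values are nonzero, so it distinguishes $K'$ from $K$. These sums represent infinitely many knot types by uniqueness of prime decompositions. Corollary~\ref{cor:gamma} is the case $g=0$, $n=1$ of the theorem for $J_2$.
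\end{proof}

\section{The disk amplitude}\label{sec:disks}

In this section we prove Proposition~\ref{prop:disks}. The disk amplitude is visible in the symmetric colors $h_r$, and for these colors a band can be described by a single integer.

\subsection{Symmetric colors}
For $j\geq0$ set $V_j=h_jh_j^*-h_{j-1}h_{j-1}^*$, where $h_{-1}=0$, and
\[
\phi_J(j)=\frac{\la V_j\ra_J}{\la V_j\ra_O},\qquad
\gamma_j=aq^{-1}(q^{2j}-1)+a^{-1}q\,(q^{-2j}-1).
\]

\begin{lemma}\label{lem:S}
For each $r\geq0$ there are $S^r_{jj'}\in\Q(a,q)$, $0\leq j,j'\leq r$, defined at $a=q^N$ for all $N\geq2$, such that for all polynomials $f,f'$ and all knots $J,J'$
\begin{align}
\la h_r,f(\wt P_1),f'(\wt P_1)\ra_\Bor&=\sum_{j,j'}S^r_{jj'}\,f(\gamma_j)\,f'(\gamma_{j'}),\label{eq:S1}\\
\la h_r\ra_{B(J,J')}&=\sum_{j,j'}S^r_{jj'}\,\phi_J(j)\,\phi_{J'}(j').\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
The $\gamma_j$ are distinct, and remain so at $a=q^N$ for $N\geq2$. Let $\ell_0,\dots,\ell_r$ be the Lagrange polynomials with $\ell_i(\gamma_j)=\delta_{ij}$ for $j\leq r$, and define
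\[
S^r_{jj'}=\la h_r,\ell_j(\wt P_1),\ell_{j'}(\wt P_1)\ra_\Bor .
\]
It suffices to prove the two identities at $a=q^N$ for all $N\geq2$. Each band then carries $h_r\otimes h_r^*=V_0\oplus\dots\oplus V_r$, where $V_j$ is irreducible of highest weight $(j,0,\dots,0,-j)$. By (F3), encircling the band by $\wt P_1$ acts on $V_j$ as $\gamma_j$. So encircling by $\ell_j(\wt P_1)$ is the projection to $V_j$. Tying the band into $J$ acts on $V_j$ as $\phi_J(j)$. Both identities follow by inserting the projections in the two bands.
\end{proof}

\subsection{Replacing a knot by a power series}
The hypothesis $\Gamma_J=1$ enters through the factor $1/2$ in the next lemma. For a general knot one would only get $v(\omega_i)\geq-i$.

\begin{lemma}\label{lem:omega}
If $\Gamma_J=1$, then there are $\omega_i\in\FF$ with $v(\omega_i)\geq-i/2$ such that
\[
\phi_J(j)=\sum_{i\geq0}\omega_i\gamma_j^{\,i}\qquad\text{for all }j\geq0 .
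\]
\end{lemma}

The series converges $\hbar$-adically because $v(\gamma_j)\geq1$.

\begin{proof}
Let $\mathcal S$ be the set of series $\sum_{n\geq0}f_n(j)\hbar^n$, where $f_n$ is a polynomial over $\Q(a)$ of degree at most $2n$. This is a ring, it is preserved by $j\mapsto j-1$, and its elements with $f_0=1$ are invertible. We first show that $\phi_J\in\mathcal S$. Write
\[
\log\sum_{i,j\geq0}\la h_ih_j^*\ra_J\,x^iy^j=\delta(x+y)+\sum_{\alpha+\beta\geq1}c_{\alpha\beta}\,x^\alpha y^\beta .
\]
By \eqref{eq:order} we have $v(c_{\alpha\beta})\geq-1$. Since $\Gamma_J=1$, the coefficients $c_{10}=c_{01}=\la J\ra-\delta$ have $v\geq1$. As $v(\delta)=-1$, it follows in all cases that
\[
v(c_{\alpha\beta}\,\delta^{-\alpha-\beta})\geq(\alpha+\beta)/2 .
\]
This bound passes to the exponential. That is,
\[
\exp\sum c_{\alpha\beta}\delta^{-\alpha-\beta}x^\alpha y^\beta=\sum e_{\alpha\beta}\,x^\alpha y^\beta,\qquad e_{00}=1,\quad v(e_{\alpha\beta})\geq(\alpha+\beta)/2 .
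\]
With falling factorials $(j)_\alpha=j(j-1)\cdots(j-\alpha+1)$ we obtain
\[
\la h_jh_j^*\ra_J=\frac{\delta^{2j}}{j!^2}\,E(j),\qquad E(j)=\sum_{\alpha,\beta}e_{\alpha\beta}\,(j)_\alpha(j)_\beta\in\mathcal S ,
\]
and therefore
\[
\la V_j\ra_J=\frac{\delta^{2j}}{j!^2}\Bigl(E(j)-j^2\delta^{-2}E(j-1)\Bigr).
\]
The expression in parentheses lies in $\mathcal S$ and has $f_0=1$. The same holds for the unknot, so the quotient $\phi_J$ lies in $\mathcal S$.

Now put $u=\hbar j$. A term $j^i\hbar^n$ with $i\leq2n$ equals $u^i\hbar^{n-i}$, and $n-i\geq-i/2$. Hence $\phi_J(j)=\sum_ib_iu^i$ with $v(b_i)\geq-i/2$. On the other hand,
\[
\gamma_j=aq^{-1}(e^{2u}-1)+a^{-1}q\,(e^{-2u}-1)
\]
is a series in $u\RR[[u]]$ whose linear coefficient $2(aq^{-1}-a^{-1}q)$ is a unit of $\RR$. So $u$ is a series in $\gamma_j$ with coefficients in $\RR$ and no constant term. After substituting it, the coefficient $\omega_i$ of $\gamma_j^i$ is an $\RR$-linear combination of $b_0,\dots,b_i$, which proves the bound.
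\end{proof}

\subsection{Proof of Proposition~\ref{prop:disks}}
Set $K=B(J,J')$ and $Z_K(x)=\sum_r\la h_r\ra_Kx^r$. Let $\omega_i,\omega'_i$ be the coefficients given by Lemma~\ref{lem:omega} for $J,J'$. By Lemma~\ref{lem:S},
\[
\la h_r\ra_K=\sum_{i,i'\geq0}\omega_i\,\omega'_{i'}\,\la h_r,\wt P_1^{\,i},\wt P_1^{\,i'}\ra_\Bor ,
\]
where the sum converges for each $r$ by \eqref{eq:S1}. Thus
\begin{equation}\label{eq:ratio}
\frac{Z_K(x)}{Z_O(x)}=\sum_{i,i'}\omega_i\,\omega'_{i'}\,R_{ii'}(x),\qquad
R_{ii'}(x)=\frac{\sum_rx^r\la h_r,\wt P_1^{\,i},\wt P_1^{\,i'}\ra_\Bor}{Z_O(x)},
\end{equation}
with convergence in each coefficient of $x$.

Consider the series
\[
\log\sum_{i,i'}R_{ii'}(x)\frac{s^it^{i'}}{i!\,i'!}.
\]
It has no term free of $s$ and $t$. For $(i,i')\neq(0,0)$, its coefficient of $x^rs^it^{i'}$ is a finite rational combination of cumulants with some power sums on $c_0$, with $i$ insertions $\wt P_1$ on $c_1$, and with $i'$ insertions $\wt P_1$ on $c_2$. By Lemma~\ref{lem:bor}, such a cumulant vanishes unless $i,i'\geq1$ and $c_0$ carries an insertion. In that case \eqref{eq:order} shows that its order is at least
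\[
i+i'-1\geq(i+i')/2 .
\]
This bound again passes to the exponential, so every coefficient of $R_{ii'}(x)$ has $v\geq(i+i')/2$. Together with Lemma~\ref{lem:omega}, equation \eqref{eq:ratio} now gives $Z_K/Z_O\in\RR[[x]]$. The constant term of this quotient is $1$, so
\[
\log Z_K-\log Z_O\in\RR[[x]] .
\]
The coefficient of $x^k$ on the left is $\frac1k\la\wt P_k\ra_K$ plus a rational combination of cumulants with at least two insertions. The latter lie in $\RR$ by \eqref{eq:order}. Hence $\la\wt P_k\ra_K\in\RR$ for all $k>0$, and Lemma~\ref{lem:depth}(a) applies. \qed

\section{Higher genus and arbitrary patterns}\label{sec:higher}

In this section we prove Proposition~\ref{prop:step}. For general colors, a knot tied into a band cannot be replaced by a series in the single loop $\wt P_1$. We use all the loops $\wt P_k$ instead, and we need to know that they suffice over $\RR$ and not only over $\FF$.

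\subsection{The Hopf pairing}
Let $\la X,Y\ra_H$ be the value of the zero-framed positive Hopf link decorated by $X,Y\in\CC$.

\begin{lemma}\label{lem:hopf}
The Hopf pairing maps $\LL\times\LL$ to $\RR$. If $X\in\LL$ satisfies $\la X,Y\ra_H\in\hbar\RR$ for all $Y\in\LL$, then $X\in\hbar\LL$.
\end{lemma}

\begin{proof}
A cumulant of insertions $\wt P_k$ on the Hopf link vanishes if they all lie on the same component. By \eqref{eq:order}, all other such cumulants lie in $\RR$, and they lie in $\hbar\RR$ if there are at least three insertions. This proves the first claim, and it shows that
\begin{equation}\label{eq:gauss}
\Bigl\la e^{\sum s_k\wt P_k},\,e^{\sum t_l\wt P_l}\Bigr\ra_H\equiv\exp\sum_{k,l}\kappa_{kl}s_kt_l\pmod\hbar,
\end{equation}
where $\kappa_{kl}=\la\wt P_k,\wt P_l\ra_H|_{\hbar=0}$.

We compute $\kappa_{kl}$. By (F3), a meridian $\wt P_l$ acts on $h_r$ as $a^lq^{-l}(q^{2lr}-1)$. Hence
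\[
\frac{\sum_rx^r\la h_r,\wt P_l\ra_H}{Z_O(x)}=a^lq^{-l}\left(\frac{Z_O(q^{2l}x)}{Z_O(x)}-1\right).
\]
By \eqref{eq:gauss}, the left hand side is $\sum_{k>0}\kappa_{kl}x^k/k$ modulo $\hbar$. Since $Z_O(x)=\exp\sum_{k>0}p_kx^k/k$, setting $\hbar=0$ gives
\[
\sum_{k>0}\kappa_{kl}\frac{x^k}{k}=a^l\bigl(y^l-1\bigr),\qquad y=\frac{1-a^{-1}x}{1-ax}.
\]
We have $\log y=(a-a^{-1})x+O(x^2)$. So for $k>0$ we get $\kappa_{kl}=a^l\pi_k(l)$, where $\pi_k$ is a polynomial over $\Q(a)$ of degree exactly $k$. Reversing both orientations gives $\kappa_{-k,l}=\kappa_{k,-l}=a^{-l}\pi_k(-l)$. Exponential polynomials with different bases or degrees are linearly independent. Thus the rows $(\kappa_{kl})_{l>0}$, $k\neq0$, are linearly independent over $\Q(a)$.

Now let $X$ be as in the statement, and write $X\equiv f(\wt P)$ modulo $\hbar$, with $f$ a polynomial over $\Q(a)$. By \eqref{eq:gauss},
\[
0\equiv\Bigl\la X,e^{\sum t_l\wt P_l}\Bigr\ra_H\equiv f(u)\pmod\hbar,\qquad u_k=\sum_l\kappa_{kl}t_l .
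\]
Only finitely many $u_k$ occur, and they remain linearly independent when we keep a sufficiently large finite set of the variables $t_l$. Therefore $f=0$.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $J$ have depth at least $e$, and let $X_1,\dots,X_m\in\CC$. Then there is $\Psi\in\LL$ with $\la\Psi\ra_O=0$ and
\[
\la X_i\ra_J=\la X_i,1+\hbar^e\Psi\ra_H\qquad\text{for }i=1,\dots,m .
\]
\end{lemma}

\begin{proof}
By (F1) there is a finite set of monomials in the $\wt P_k$, including $1$, whose $\FF$-span contains the $X_i$. Let $M\subset\LL$ be its $\RR$-span. By Lemma~\ref{lem:hopf}, the map
\[
\LL\to\operatorname{Hom}_\RR(M,\RR),\qquad Y\mapsto\la\,\cdot\,,Y\ra_H
\]
is surjective modulo $\hbar$. By Nakayama's lemma it is surjective. The functional $\hbar^{-e}(\la\,\cdot\,\ra_J-\la\,\cdot\,\ra_O)$ takes values in $\RR$ on $M$, so it is the image of some $\Psi\in\LL$. Since $\la X,1\ra_H=\la X\ra_O$, this $\Psi$ satisfies the displayed identity. Evaluating the functional on $1$ gives $\la\Psi\ra_O=0$.
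\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}
Set $K=B(J,J')$ and let $L$ be a pattern with $n$ components. With variables $t_1,\dots,t_n$ as in \eqref{eq:log}, define
\[
\ZZ_K=\sum_It^I\hbar^{-|I|}\la L_I(K)\ra,\qquad
\ZZ(Y,Y')=\sum_It^I\hbar^{-|I|}\la L_I,Y,Y'\ra_\Bor .
\]

We first replace the two companions by loops. The complement of $c_1$ is an unknotted solid torus with meridian disk $D_1$. The link $L_I(K)$ is a satellite of $J$, whose pattern in this solid torus is $L_I(c_0)$ with the strands through $D_2$ already tied into $J'$. We apply Lemma~\ref{lem:loop} to these finitely many patterns. This allows us to untie $J$ at the cost of decorating $c_1$ by an element $1+\hbar^e\Psi$. The resulting decorated links are satellites of $J'$, with patterns in the complement of $c_2$, because $D_2$ is disjoint from $c_1$. Applying the lemma again, we find
\[
\ZZ_K=\ZZ(1+\hbar^e\Psi,\,1+\hbar^e\Psi'),\qquad \Psi,\Psi'\in\LL,\quad\la\Psi\ra_O=\la\Psi'\ra_O=0 .
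\]
Since $c_0\cup c_1$ and $c_0\cup c_2$ are unlinks, $\ZZ(\Psi,1)=\la\Psi\ra_O\,\ZZ_O=0$, and likewise $\ZZ(1,\Psi')=0$. Therefore
\begin{equation}\label{eq:bilinear}
\ZZ_K=\ZZ_O+\hbar^{2e}\ZZ(\Psi,\Psi').
\end{equation}

Next we claim that $\ZZ(Y,Y')/\ZZ_O$ has coefficients in $\RR$ for all $Y,Y'\in\LL$. It suffices to prove this for monomials, and hence for the generating function
\[
\ZZ\bigl(e^{\sum s_k\wt P_k},\,e^{\sum s'_l\wt P_l}\bigr)\big/\ZZ_O .
\]
Each coefficient of its logarithm is a rational multiple of $\hbar^{-|I|}$ times a cumulant. This cumulant has the $|I|$ components of $L_I$ on $c_0$, and $i$ and $i'$ insertions on $c_1$ and $c_2$, with $i+i'\geq1$. By Lemma~\ref{lem:bor} it vanishes unless $i,i'\geq1$. In that case \eqref{eq:order} shows that the coefficient has order at least
\[
-|I|+(|I|+i+i'-2)\geq0 .
\]
This proves the claim.

By the claim and \eqref{eq:bilinear}, the quotient $\ZZ_K/\ZZ_O$ has constant term $1$, and all its other coefficients lie in $\hbar^{2e}\RR$. So all coefficients of $\log\ZZ_K-\log\ZZ_O$ lie in $\hbar^{2e}\RR$. By \eqref{eq:log}, the coefficient of $t_1\cdots t_n$ gives
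\[
\la L(K)\ra^c-\la L(O)\ra^c\in\hbar^{n+2e}\RR .
\]
We have $2g-2+n<n+2e$ exactly when $g\leq e$. Hence $F_g(L;K)=F_g(L;O)$ for $g\leq e$. \qed

\section{Nontriviality}\label{sec:nontrivial}

It remains to prove Proposition~\ref{prop:nontrivial}. We specialize to $a=q^2$. All links in this section are zero-framed with vanishing linking numbers, so their $\mathfrak{gl}_2$ and $\mathfrak{sl}_2$ invariants agree. The normalized colored Jones function of $J$ is $\theta_J(r)=\la h_r\ra_J/\la h_r\ra_O$, and $\phi_J(j)=\theta_J(2j)$. We use two known results.

\begin{itemize}
\item \cite{MM} The coefficient of each power of $\hbar$ in $\theta_J(r)$ is a polynomial in $r$.
\item \cite[Section 14]{Ha} Let $\Pi_k=\prod_{j<k}(P_1-q^{2j+1}-q^{-2j-1})$. Then the $\mathfrak{sl}_2$ invariant $\la\Pi_i,\Pi_j,\Pi_k\ra_\Bor$ is nonzero if $i=j=k$ and is zero otherwise.
\end{itemize}

Suppose that $\theta_J$ is not identically $1$. By the first result, $\theta_J(r)\neq1$ for some even $r$. Let $k\geq1$ be minimal with $\phi_J(k)\neq1$.

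Take $f'=1$ in \eqref{eq:S1}. Since $c_0\cup c_1$ is an unlink and $\gamma_0=0$, the left hand side equals $f(\gamma_0)\la h_r\ra_O$. Thus $\sum_{j'}S^r_{jj'}=\delta_{j0}\la h_r\ra_O$, and similarly with $j$ and $j'$ exchanged. As $\phi_J(0)=1$, equation \eqref{eq:S2} becomes
\[
\la h_r\ra_{B(J,J)}-\la h_r\ra_O=\sum_{j,j'\leq r}S^r_{jj'}\bigl(\phi_J(j)-1\bigr)\bigl(\phi_J(j')-1\bigr).
\]
For $r=k$ the right hand side is $S^k_{kk}(\phi_J(k)-1)^2$. So it suffices to show that $S^k_{kk}\neq0$.

At $a=q^2$ we have $\Pi_k=f(\wt P_1)$ for $f(\gamma)=\prod_{j<k}(\gamma-\gamma_j)$. In the representation ring of $\mathfrak{sl}_2$, the element $h_k$ is $\Pi_k$ plus a linear combination of $\Pi_0,\dots,\Pi_{k-1}$. By \eqref{eq:S1} and Habiro's result,
\[
S^k_{kk}\,f(\gamma_k)^2=\la h_k,\Pi_k,\Pi_k\ra_\Bor=\la\Pi_k,\Pi_k,\Pi_k\ra_\Bor\neq0 .
\]
This proves Proposition~\ref{prop:nontrivial} and completes the proof of Theorem~\ref{thm:main}. \qed

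\begin{thebibliography}{99}

\bibitem{AENV}
M.~Aganagic, T.~Ekholm, L.~Ng, and C.~Vafa.
Topological strings, D-model, and knot contact homology.
{\em Adv. Theor. Math. Phys.}, 18:827--956, 2014.

\bibitem{AV}
M.~Aganagic and C.~Vafa.
Large $N$ duality, mirror symmetry, and a $Q$-deformed $A$-polynomial for knots.
arXiv:1204.4709.

\bibitem{CELN}
K.~Cieliebak, T.~Ekholm, J.~Latschev, and L.~Ng.
Knot contact homology, string topology, and the cord algebra.
arXiv:1601.02167.

\bibitem{ENS}
T.~Ekholm, L.~Ng, and V.~Shende.
A complete knot invariant from contact homology.
arXiv:1606.07050.

\bibitem{ES}
T.~Ekholm and V.~Shende.
Colored HOMFLYPT counts holomorphic curves.
arXiv:2101.00619.

\bibitem{GR}
S.~Garoufalidis and L.~Rozansky.
The loop expansion of the Kontsevich integral, the null-move and $S$-equivalence.
{\em Topology}, 43:1183--1210, 2004.

\bibitem{GJKS}
J.~Gu, H.~Jockers, A.~Klemm, and M.~Soroush.
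Knot invariants from topological recursion on augmentation varieties.
{\em Comm. Math. Phys.}, 336:987--1051, 2015.

\bibitem{Ha}
K.~Habiro.
A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres.
{\em Invent. Math.}, 171:1--81, 2008.

\bibitem{HM}
R.~J. Hadji and H.~R. Morton.
A basis for the full Homfly skein of the annulus.
{\em Math. Proc. Cambridge Philos. Soc.}, 141:81--100, 2006.

\bibitem{HS}
A.~Hock and S.~Shadrin.
Augmentation curve for torus knots.
arXiv:2610.21585.

\bibitem{Ito}
T.~Ito.
Preprint on the zeroth coefficient polynomials of cable knots (cited from memory).

\bibitem{Ka}
A.~Kawauchi.
Almost identical link imitations and the skein polynomial.
In {\em Knots 90}, pages 465--476. de Gruyter, Berlin, 1992.

\bibitem{LM}
W.~B.~R. Lickorish and K.~C. Millett.
A polynomial invariant of oriented links.
{\em Topology}, 26:107--141, 1987.

\bibitem{LP}
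K.~Liu and P.~Peng.
Proof of the Labastida--Mari\~no--Ooguri--Vafa conjecture.
{\em J. Differential Geom.}, 85:479--525, 2010.

\bibitem{MM}
P.~M. Melvin and H.~R. Morton.
The coloured Jones function.
{\em Comm. Math. Phys.}, 169:501--520, 1995.

\bibitem{Mo}
H.~R. Morton.
Power sums and Homfly skein theory.
{\em Geom. Topol. Monogr.}, 4:235--244, 2002.

\bibitem{Ng}
L.~Ng.
Framed knot contact homology.
{\em Duke Math. J.}, 141:365--406, 2008.

\bibitem{OV}
H.~Ooguri and C.~Vafa.
Knot invariants and topological strings.
{\em Nuclear Phys. B}, 577:419--438, 2000.

\bibitem{RT}
N.~Yu. Reshetikhin and V.~G. Turaev.
Ribbon graphs and their invariants derived from quantum groups.
{\em Comm. Math. Phys.}, 127:1--26, 1990.

\bibitem{Ta}
H.~Takioka.
Infinitely many knots with the trivial $(2,1)$-cable $\Gamma$-polynomial.
{\em J. Knot Theory Ramifications}, 27, 2018.

\bibitem{Tu}
V.~G. Turaev.
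The Conway and Kauffman modules of a solid torus.
{\em Zap. Nauchn. Sem. LOMI}, 167:79--89, 1988.

\bibitem{WZ}
B.~Webster and M.~Zaimi.
Knot contact homology as a planar limit of Chern--Simons theory.
arXiv:2602.12404.

\end{thebibliography}

\end{document}
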